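\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}

\title[KMS states and a nonsingular Jewett--Krieger theorem]{KMS states for the Bernoulli shift and a nonsingular Jewett--Krieger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the flow on the crossed product of a two-sided full shift that is given by a potential depending on one coordinate. We determine, up to isomorphism, all the non-atomic nonsingular transformations that arise from its extremal $\beta$-KMS states, $\beta\neq0$. The only restrictions are a coset condition on the Radon--Nikodym cocycle and, in type $II_1$, an entropy bound. Each transformation that arises does so from the \emph{unique} $\beta$-KMS state on a \emph{simple} quotient. For a suitable potential on three symbols, this applies to every ergodic transformation of type $II_\infty$ or $III$, which extends the Jewett--Krieger theorem to nonsingular transformations. We also show that every ergodic measure class of a minimal homeomorphism contains the unique conformal measure of some continuous potential.
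\end{abstract}

\maketitle

\noindent {\bf AMS Classification No.:} Primary 37A40, 46L30; Secondary 37A55, 37B10.\\
{\bf Keywords:} Bernoulli shift, KMS states, conformal measures, Jewett--Krieger theorem.

\section{Introduction}

A quasi-free flow with positive energies on the Cuntz algebra $\mathcal O_d$ has a single KMS state (\cite{Ev}). In dynamical terms, this is a uniqueness theorem for conformal measures on the one-sided shift. The corresponding theory for a homeomorphism was developed by Christensen and Thomsen (\cite{CT}), who tied it to the ergodic theory of nonsingular transformations. This paper is about its most basic example.

Let $d\geq2$, let $\Omega:=\{0,1,\dots,d-1\}^{\bbz}$, and let $\tau(x)_k:=x_{k+1}$. Fix $a=(a_0,\dots,a_{d-1})\in\bbr^d$ with $\min_i a_i<0<\max_i a_i$, and set $\chi(x):=a_{x_0}$. Let $\sigma$ be the flow on $C(\Omega)\rtimes_\tau\bbz$ that fixes $C(\Omega)$ and sends the canonical unitary $\mathbf u$ to $\mathbf u e^{it\chi}$. For a homeomorphism $T$ and a continuous real function $F$, a probability measure $m$ is \emph{$e^F$-conformal} if
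\[
m(TB)=\int_Be^F\,dm
\]
for every Borel set $B$. For $\beta\neq0$, the extremal $\beta$-KMS states for $\sigma$ that are not of type $I$ correspond to the non-atomic, ergodic, $e^{-\beta\chi}$-conformal measures $m$. The factor generated by such a state is $L^\infty(\Omega,m)\rtimes\bbz$ (see \cite{CT}, \cite{Su}).

The case $a=(1,-\theta)$, $\theta>0$, was studied, with a different labelling of the coordinates, in \cite{ASS} and \cite{Su}. Arjunan, Sruthymurali and Sundar found uncountably many extremal KMS states of each of the types $I$, $II$ and $III$. Sundar then asked which Krieger types occur. He obtained type $II_\infty$, and for rational $\theta$ he determined the types $III_\lambda$, $0<\lambda<1$. The type, and even the factor, remembers only the orbit equivalence class of $(\Omega,m,\tau)$. Two finer questions lie behind these results.
\begin{enumerate}
\item[(1)] Which nonsingular transformations, up to isomorphism, are of the form $(\Omega,m,\tau)$ with $m$ conformal?
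\item[(2)] The algebra $C(\Omega)\rtimes\bbz$ has many ideals. How much of this variety remains if we demand, as for $\mathcal O_d$, a simple algebra and a unique $\beta$-KMS state?
\end{enumerate}
We answer both questions completely.

By a \emph{system} $(X,\mu,T)$, we mean an invertible, nonsingular, ergodic transformation of a non-atomic standard probability space. An \emph{isomorphism} of systems is a conjugacy, modulo null sets, that preserves the measure class. Write
\[
r_\mu:=\log\frac{d(\mu\circ T)}{d\mu}.
\]
Let $L$ be the closed subgroup of $\bbr$ generated by the differences $a_i-a_j$. For a probability vector $p$, let $H(p):=-\sum_ip_i\log p_i$, and set
\[
h(a):=\max\{H(p):\langle a,p\rangle=0\}.
\]

\begin{thm}\label{main}
Let $\beta\neq0$, and let $(X,\mu,T)$ be a system. The following are equivalent.
\begin{enumerate}
\item[(1)] $(X,\mu,T)$ is isomorphic to $(\Omega,m,\tau)$ for an $e^{-\beta\chi}$-conformal measure $m$.
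\item[(2)] There is a minimal subshift $\Omega'\subset\Omega$ that carries exactly one $e^{-\beta\chi}$-conformal measure $m$, and $(X,\mu,T)$ is isomorphic to $(\Omega',m,\tau)$.
\item[(3)] The two conditions below hold.
\begin{enumerate}
\item[(a)] There is a measurable $f:X\to\bbr$ with $r_\mu+f\circ T-f\in-\beta(a_0+L)$ almost everywhere.
\item[(b)] If $T$ preserves a probability measure equivalent to $\mu$, then the entropy of that measure is strictly less than $h(a)$.
\end{enumerate}
\end{enumerate}
\end{thm}

In (2), the algebra $C(\Omega')\rtimes\bbz$ is a simple quotient of $C(\Omega)\rtimes\bbz$, and it has a unique $\beta$-KMS state (\cite[Section 3]{CT}). We make no claim about its KMS states at other temperatures.

Condition (a) is empty when $L=\bbr$, for instance when $a=(-1,1,\sqrt2)$. This one potential therefore produces every system of type $II_\infty$ or $III$. For the remaining systems, the theorem of Jewett and Krieger (\cite{Je}, \cite{Kr72}) gives a minimal Cantor model with a unique invariant measure. We obtain the following.

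\begin{crlre}[Nonsingular Jewett--Krieger theorem]\label{JK}
Every system is isomorphic to $(Y,m,S)$, where $S$ is a minimal homeomorphism of a Cantor set $Y$ and $m$ is the only $e^F$-conformal measure for some locally constant function $F$. If the system has no equivalent invariant probability measure, then $Y$ can be taken to be a subshift of $\{-1,1,\sqrt2\}^{\bbz}$, with $F(y)=y_0$.
\end{crlre}

Our second theorem goes in the other direction. The homeomorphism is now prescribed, and the potential is to be chosen.

\begin{thm}\label{main1}
Let $T$ be a minimal homeomorphism of a compact metric space $X$, let $\mu$ be an ergodic quasi-invariant probability measure, and let $\epsilon>0$. There is a continuous $F:X\to\bbr$ with $\|F\|<\epsilon$ that has exactly one $e^F$-conformal measure, and this measure is equivalent to $\mu$.
\end{thm}

Several nonsingular analogues of the Jewett--Krieger theorem are known. Dooley and Hamachi (\cite{DH}) obtained uniquely ergodic Markov odometer models up to orbit equivalence. Up to isomorphism, Yuasa (\cite{Yu}) treated type $II_\infty$, and Danilenko and Vieprik (\cite{DV}) treated rank-one nonsingular actions. Both use Radon measures on locally compact spaces. Hartman and Zimhoni (\cite{HZ}) recently proved that free nonsingular actions have compact minimal models. The additional content of Corollary \ref{JK} is the continuity of the derivative and the uniqueness of the measure. To our knowledge, this was not known for general systems of type $III$.

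The implication $(3)\Rightarrow(1)$ is a generator theorem, like those of Krieger (\cite{Kr70}) and Krengel (\cite{Kg}), in which the generator must also give the Radon--Nikodym derivative. In this respect it resembles Rudolph's two-valued step coding of flows (\cite{Ru}).

The paper is organised as follows. In Section 2, we prove that (3) is necessary, and we reduce the converse to the case of a minimal subshift of entropy less than $h(a)$. In Section 3, we prove Theorem \ref{main1}. The main step there is Lemma \ref{squeeze}: a small coboundary can contract the whole simplex of conformal measures towards a given extreme point while hardly moving that point in norm. In Section 4, we replace the real potential by an integer vector that prescribes how often each letter is to be used, and we arrange uniqueness within this discrete class. In Section 5, we write down words with these letter counts and finish the proof of Theorem \ref{main}. Section 6 returns to two symbols.

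\medskip
\noindent\textit{Convention:} For a function $f$ with values in an abelian group, we put $\partial f:=f\circ T-f$. For $n\geq0$, we put $f^{(n)}:=\sum_{j=0}^{n-1}f\circ T^j$ and $f^{(-n)}:=-f^{(n)}\circ T^{-n}$. Note that $r_{e^f\mu}=r_\mu+\partial f$. We write $m(\phi)$ for $\int\phi\,dm$. Functions carry the supremum norm, measures the total variation norm, and $\bbr^k$ the maximum norm. Subshifts have finite alphabets, and every shift is denoted by $\tau$. We use freely that a system is aperiodic and conservative (\cite{Aa}).

\section{A reduction}

Replacing $a$ by $-\beta a$ does not change $h(a)$, and it turns $a_0+L$ into $-\beta(a_0+L)$. So, until the end of Section 5, we take $\beta=-1$ and consider $e^{\chi}$-conformal measures. The maximum defining $h(a)$ is attained at a unique vector, which we denote by $p$. All the $p_i$ are positive, because some strictly positive probability vector is orthogonal to $a$ and $-t\log t$ has infinite slope at $0$. In particular, $h(a)>0$.

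\begin{ppsn}\label{necessity}
In Theorem \ref{main}, $(2)\Rightarrow(1)\Rightarrow(3)$.
\end{ppsn}
\begin{proof}
The first implication is trivial. Assume (1). Then (a) holds since $r_m=\chi$ takes values in $a_0+L$. Let $\nu\sim m$ be an invariant probability measure. Then $\chi=\partial f$ with $f=\log(dm/d\nu)$, so the laws of the $\chi^{(n)}$ under $\nu$ are tight. By the ergodic theorem, $\nu(\chi)=0$. Thus the one-coordinate marginal $p'$ of $\nu$ is orthogonal to $a$, and the entropy of $\nu$ is at most $H(p')\leq h(a)$. Equality would force $\nu=p^{\bbz}$. In that case, the central limit theorem contradicts tightness.
\end{proof}

\begin{ppsn}\label{model}
A system that satisfies (b) is isomorphic to a minimal subshift of topological entropy less than $h(a)$, equipped with a quasi-invariant measure.
\end{ppsn}

Suppose first that the system has an equivalent invariant probability measure. By Krieger's theorem (\cite{Kr72}; see also \cite{DGS}), an ergodic probability preserving transformation of finite entropy is isomorphic to a strictly ergodic subshift. The variational principle then gives the proposition. For the rest of this section, we assume that $(X,\mu,T)$ has no equivalent invariant probability measure.

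A \emph{code} is a measurable map $\pi:X\to\{0,1\}^{\bbz}$ with $\pi T=\tau\pi$, taken modulo null sets. With the distance $\mu\{x:\pi(x)_0\neq\pi'(x)_0\}$, the codes form a complete separable metric space. By nonsingularity, $\pi\mapsto\tau\pi$ is a homeomorphism of this space, and for each clopen set $C$, the set $\pi^{-1}(C)$ depends continuously on $\pi$. Hence the set $\mathcal C(\Sigma)$ of codes with values in a subshift $\Sigma$ is closed.

Call a code \emph{generating} if it generates the $\sigma$-algebra of $X$ modulo null sets. Such a code is an isomorphism onto its image. Let $(Q_i)$ be dense in the measure algebra. The set of generating codes is the intersection of the open sets
\[
\mathcal U_k:=\{\pi:\text{for each $i\leq k$, there is a clopen $C$ with }\mu(Q_i\triangle\pi^{-1}C)<1/k\}.
\]

Let $\Sigma\subset\{0,1\}^{\bbz}$ be an infinite mixing subshift of finite type. Fix $M$ such that $\Sigma$ is defined by forbidden words of length at most $M$, and such that any two admissible words can be joined by a word of any given length $\geq M$. Suppose that, along almost every orbit, admissible words of length $\geq M$ have been written on a bi-infinite sequence of finite intervals, with gaps of length $\geq M$. Suppose that this has been done measurably and equivariantly. If we fill each gap with the lexicographically first word that joins its two neighbours, we obtain an element of $\mathcal C(\Sigma)$. We call this \emph{gluing}.

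The next lemma adapts the dense orbit argument of \cite{Kg} and \cite{JK} to $\Sigma$. For a Borel embedding theorem of this kind, see \cite{Ho}.

\begin{lmma}\label{dense}
The generating codes in $\mathcal C(\Sigma)$ are dense in $\mathcal C(\Sigma)$.
\end{lmma}
\begin{proof}
The unitary $\phi\mapsto e^{r_\mu/2}\phi\circ T$ on $L^2(\mu)$ has no non-zero fixed vector, since a fixed vector $\phi$ gives the finite invariant measure $|\phi|^2\mu$. By the mean ergodic theorem, the numbers $\delta_n:=\mu(e^{r_\mu^{(n)}/2})$ tend to $0$ along a subsequence, to which we restrict $n$. Let $E_n:=\{r_\mu^{(n)}>0\}$. Then
\[
\mu(E_n)\leq\delta_n,\qquad \mu(X\setminus T^nE_n)=\int_{X\setminus E_n}e^{r_\mu^{(n)}}d\mu\leq\delta_n.
\]

Let $\pi,\rho\in\mathcal C(\Sigma)$, and let $n$ be large. Cut each orbit into maximal runs inside $E_n$ and maximal runs outside $E_n$. Keep the runs of length at least $3M$, and shorten each of them by $M$ places at both ends. Copy $\tau^n\rho$ on the shortened runs inside $E_n$, copy $\pi$ on the other shortened runs, and glue. Call the result $\pi_n$. We have $\pi_n(x)_0=\pi(x)_0$ if $T^jx\notin E_n$ for all $|j|\leq2M$. We have $(\tau^{-n}\pi_n(x))_0=\rho(x)_0$ if $T^jx\in T^nE_n$ for all $|j|\leq 2M$. By nonsingularity, $\pi_n\to\pi$ and $\tau^{-n}\pi_n\to\rho$. So $\tau$ is topologically transitive on $\mathcal C(\Sigma)$. By Baire's theorem, the codes with a dense orbit are dense in $\mathcal C(\Sigma)$.

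Let $\pi$ have a dense orbit, and let $\mathcal F$ be the completed $\sigma$-algebra that it generates. Every element of $\mathcal C(\Sigma)$ is then $\mathcal F$-measurable. Choose distinct admissible words $w,w'$ of the same length $R$ that share their first $M$ and their last $M$ letters. Let $Q$ be a set of positive measure whose return times are at least $3R$. At each visit to $Q$, write $w$ so that the first place where $w$ and $w'$ differ falls on that visit, and glue. This gives $\rho\in\mathcal C(\Sigma)$. Exchanging these copies of $w$ for $w'$ gives $\rho'\in\mathcal C(\Sigma)$. Now $x\in Q$ if and only if $\rho(x)$ and $\rho'(x)$ agree on $[-R,-1]$ and differ at $0$. Thus $Q\in\mathcal F$. By aperiodicity, every measurable set is a countable union of such sets $Q$, modulo a null set. So $\pi$ is generating.
\end{proof}

\begin{lmma}\label{syndetic}
Let $\pi\in\mathcal C(\Sigma)$, $k\geq1$ and $\delta>0$. There are an infinite mixing subshift of finite type $\Sigma'\subset\Sigma$ and a code $\pi'\in\mathcal C(\Sigma')$ within $\delta$ of $\pi$, such that every word of length $k$ of $\Sigma$ occurs in every point of $\Sigma'$.
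\end{lmma}
\begin{proof}
Let $w$ be an admissible word of length $R\geq M$ that contains all admissible words of length $k$. For $N\geq R+3M$, let $\Sigma'$ consist of the points of $\Sigma$ in which an occurrence of $w$ starts in every interval of length $2N$. This is a subshift of finite type.

Every integer $\geq R+M$ is a sum of integers from $[R+M,2(R+M)]$. Hence a left half of a point of $\Sigma'$ that ends with $w$ can be joined, within $\Sigma'$, to a right half that begins with $w$, across any gap of length $\geq M$. It is enough to insert further copies of $w$ and connecting words. So $\Sigma'$ is mixing. It uses both letters, so it is infinite.

Let $B\subset X$ be maximal, modulo null sets, among the sets with return times $\geq N$. Its return times lie in $[N,2N]$. Replacing $B$ by one of the disjoint sets $T^jB$, $0\leq j<N$, we may assume $\mu(B)\leq1/N$. Write $w$ starting at each visit to $B$, keep $\pi$ at the places whose distance from these copies exceeds $M$, and glue. The resulting code $\pi'$ lies in $\mathcal C(\Sigma')$. Its distance from $\pi$ is at most $\mu(\bigcup_{|j|\leq R+M}T^jB)$, which is less than $\delta$ for large $N$.
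\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Let $\Sigma_0$ consist of the sequences in which any two $1$'s are separated by at least $N$ zeros, with $N$ so large that its entropy is less than $h(a)$. Let $\pi_0$ be the zero code. Applying Lemmas \ref{dense} and \ref{syndetic} alternately, we obtain decreasing infinite mixing subshifts of finite type $\Sigma_k$, and decreasing closed balls in the space of codes, with the following properties.
\begin{enumerate}
\item[(1)] The $k$th ball is centred at a code $\pi_k\in\mathcal C(\Sigma_k)$, has radius in $(0,2^{-k})$, and lies in $\mathcal U_k$.
\item[(2)] Every word of length $k$ of $\Sigma_{k-1}$ occurs in every point of $\Sigma_k$.
\end{enumerate}
The limit of the $\pi_k$ is generating and takes values in $\bigcap_k\Sigma_k$. This subshift is minimal by (2), and its entropy is at most that of $\Sigma_0$.
\end{proof}

\section{Uniqueness for minimal homeomorphisms}

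In this section, $T$ is a minimal homeomorphism of a compact metric space $X$, and $C(X)$ is the space of continuous real functions. Let $\M(F)$ be the set of $e^F$-conformal measures. Diameters refer to a fixed metric for the weak$^*$ topology on probability measures. For $u\in C(X)$, set
\[
m^u:=e^um/m(e^u).
\]
We record three elementary facts.
\begin{enumerate}
\item[(C1)] A probability measure $m$ lies in $\M(F)$ if and only if $m(\phi)=m(e^F\phi\circ T)$ for all $\phi\in C(X)$. In that case, $m(\phi)=m(e^{F^{(j)}}\phi\circ T^j)$ for all $j\in\bbz$. So $\M(F)$ is compact and convex, and the relation $m\in\M(F)$ is closed in the pair $(F,m)$. It follows that $\{F:\diam\M(F)<\delta\}$ is open in $C(X)$.
\item[(C2)] The map $m\mapsto m^u$ is a bijection from $\M(F)$ onto $\M(F+\partial u)$.
\item[(C3)] If $\nu,m\in\M(F)$ and $\nu$ is ergodic, then there is an invariant Borel set $E$ with $\nu(E)=1$ on which $m$ is a multiple of $\nu$. Indeed, remove from $X$ all the translates of a $\nu$-null set that carries the singular part of $m$. On what is left, $dm/d\nu$ is invariant.
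\end{enumerate}

Call $F\in C(X)$ \emph{balanced} if $\|F^{(n)}\|/n\to0$. The balanced functions form a closed subspace of $C(X)$ that contains $\partial u$ for every $u\in C(X)$. For $\kappa>0$, call a function $g\geq0$ \emph{$\kappa$-slow} if
\[
e^{-\kappa}g\leq g\circ T\leq e^\kappa g.
\]
The $\kappa$-slow functions form a convex cone.

\begin{lmma}\label{slow}
Let $\rho$ be a finite quasi-invariant measure, and let $h:X\to[0,1]$ be a Borel function that is $\kappa$-slow $\rho$-almost everywhere. There are continuous $\kappa$-slow functions $g_n:X\to(0,1]$ that converge to $h$ $\rho$-almost everywhere.
\end{lmma}
\begin{proof}
Choose continuous $h_n:X\to(0,1]$ with $h_n\to h$ almost everywhere, and put $g_n:=\sup_{j\in\bbz}e^{-\kappa|j|}h_n\circ T^j$. This function is $\kappa$-slow. The terms tend to $0$ as $|j|\to\infty$, uniformly in $n$ and on $X$. Hence $g_n$ is continuous, and $g_n\to\sup_je^{-\kappa|j|}h\circ T^j=h$ almost everywhere.
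\end{proof}

The weighted averages in the next proof are a familiar way of making Radon--Nikodym derivatives close to $1$; see, for example, \cite{Na}.

\begin{ppsn}\label{continuous}
Let $\mu$ be an ergodic quasi-invariant probability measure, and let $\epsilon>0$. There are a balanced $F$ with $\|F\|<\epsilon$ and a measure $\nu\in\M(F)$ equivalent to $\mu$.
\end{ppsn}
\begin{proof}
For $n\geq0$, put $\kappa_n:=2^{-n-3}\epsilon$ and $\rho_n:=\sum_{j\in\bbz}e^{-\kappa_n|j|}\mu\circ T^j$. These are finite measures equivalent to $\mu$, with $\mu\leq\rho_n\leq\rho_{n+1}$ and $|r_{\rho_n}|\leq\kappa_n$. So $d\rho_n/d\rho_{n+1}$ is at most $1$ and is $2\kappa_n$-slow almost everywhere.

Let $u_0:=0$. Given $u_n\in C(X)$, Lemma \ref{slow} provides a continuous, positive, $2\kappa_n$-slow function $g$ such that $u_{n+1}:=u_n+\log g$ satisfies
\[
\|e^{u_{n+1}}\rho_{n+1}-e^{u_n}\rho_n\|<2^{-n-2}.
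\]
Since $\|\partial u_{n+1}-\partial u_n\|\leq2\kappa_n$, the functions $\partial u_n$ converge uniformly to a balanced $F$ with $\|F\|\leq\epsilon/2$. The measures $\nu_n:=e^{u_n}\rho_n$ converge in norm to a measure $\nu\ll\mu$ of mass at least $1/2$. Also, $r_{\nu_n}=\partial u_n+r_{\rho_n}\to F$ in $L^\infty(\mu)$. Therefore $\nu\circ T=e^F\nu$. As $\mu$ is ergodic and $\nu$ is quasi-invariant, $\nu\sim\mu$. It remains to normalise $\nu$.
\end{proof}

The following lemma is the source of all the uniqueness statements in this paper.

\begin{lmma}\label{squeeze}
Let $F$ be balanced, and let $\nu\in\M(F)$ be ergodic. There is a sequence $(v_n)$ in $C(X)$ such that
\begin{enumerate}
\item[(i)] $\|\partial v_n\|\to0$,
\item[(ii)] $e^{v_n}\to1$ in $L^1(\nu)$, and
\item[(iii)] $m_n^{v_n}\to\nu$ weak$^*$, for every sequence $(m_n)$ in $\M(F)$.
\end{enumerate}
\end{lmma}
\begin{proof}
Let $\Phi=(\phi_1,\dots,\phi_k):X\to\bbr^k$ be continuous with $\nu(\Phi)=0$, and let $\epsilon>0$. As $C(X)$ is separable, it suffices to find a continuous, strictly positive, $\epsilon$-slow function $g$ with
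\begin{equation}\label{goal}
\nu(|g-1|)\leq2\epsilon,\qquad |m(g\Phi)|\leq2\epsilon\,m(g)\quad\text{for all }m\in\M(F).
\end{equation}
The $v_n$ will be logarithms of such functions. We obtain $g$ as a sum $g'+g''$. The first term is small and pulls every conformal measure towards $\nu$. The second term retains $\nu$ and contributes a negligible error.

\emph{Step 1.} For $\phi$ continuous and $\kappa>0$, set
\[
s_N\phi:=\sum_{|j|\leq N}e^{F^{(j)}}\phi\circ T^j,\qquad
P_\kappa\phi:=\sum_{j\in\bbz}e^{-\kappa|j|}e^{F^{(j)}}\phi\circ T^j .
\]
The second series converges uniformly because $F$ is balanced. Moreover,
\[
P_\kappa\phi=(1-e^{-\kappa})\sum_{N\geq0}e^{-\kappa N}s_N\phi .
\]
There is a point $x$ with $s_N\Phi(x)/s_N1(x)\to\nu(\Phi)=0$. If $\nu$ is conservative, this follows from Hurewicz's ergodic theorem (\cite[Section 2.2]{Aa}) applied to $T$ and $T^{-1}$. Otherwise $\nu$ sits on one infinite orbit, with $\nu\{T^jx\}=e^{F^{(j)}(x)}\nu\{x\}$, and the assertion is immediate. Since $s_N1\geq1$, we get $P_\kappa\Phi(x)/P_\kappa1(x)\to0$ as $\kappa\to0$.

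Hence there are $\kappa\in(0,\epsilon)$ and a non-empty open set on which $|P_\kappa\Phi|<\epsilon P_\kappa1$. Let $\psi\geq0$ be a non-zero continuous function supported in this set, and put
\[
g':=\sum_{j\in\bbz}e^{-\kappa|j|}\psi\circ T^{-j}.
\]
This function is continuous and $\epsilon$-slow. It is strictly positive by minimality. After scaling $\psi$, we have $g'\leq\epsilon$. For $m\in\M(F)$, (C1) gives $m(g'\phi)=m(\psi P_\kappa\phi)$. Therefore
\begin{equation}\label{first}
|m(g'\Phi)|\leq\epsilon\,m(g')\quad\text{for all }m\in\M(F).
\end{equation}

\emph{Step 2.} Let $\mathcal S$ be the convex set of continuous $\epsilon$-slow functions $X\to[0,1]$. Consider the affine map
\[
\Theta:\mathcal S\to C(\M(F),\bbr^k)\oplus\bbr,\qquad \Theta(g):=\big(m\mapsto m(g\Phi),\ \nu(1-g)\big).
\]
We claim that $0$ is in the norm closure of $\Theta(\mathcal S)$. By the Hahn--Banach theorem, it is enough to show that every bounded linear functional $\xi$ takes values arbitrarily close to $0$ on $\Theta(\mathcal S)$. Represent $\xi$ by signed measures on $\M(F)$, and take the barycentres of their positive and negative parts. This gives
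\[
\xi(\Theta(g))=\sum_{i=1}^k(m_i^+-m_i^-)(g\phi_i)+c\,\nu(1-g),
\]
where $c\in\bbr$ and each $m_i^\pm$ is a non-negative multiple of an element of $\M(F)$. By (C3), there is an invariant Borel set $E$ with $\nu(E)=1$ on which every $m_i^\pm$ is a multiple of $\nu$. Apply Lemma \ref{slow} to $h=1_E$ and $\rho=\nu+\sum_i(m_i^++m_i^-)$. For the resulting $g_n\in\mathcal S$, dominated convergence and $\nu(\phi_i)=0$ give $\xi(\Theta(g_n))\to0$. This proves the claim.

We can therefore choose $g''\in\mathcal S$ with $\nu(1-g'')\leq\epsilon$ and $|m(g''\Phi)|\leq\epsilon\min g'$ for all $m\in\M(F)$. By \eqref{first}, the function $g:=g'+g''$ satisfies \eqref{goal}.
\end{proof}

By (C2), properties (ii) and (iii) imply
\begin{equation}\label{consequence}
\|\nu^{v_n}-\nu\|\to0,\qquad\diam\M(F+\partial v_n)\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $F_0$ and $\nu_0$ from Proposition \ref{continuous}. Let $\mathcal B_0$ be a closed ball of positive radius about $F_0$ that lies in $\{F:\|F\|<\epsilon\}$. Suppose that we have a balanced $F_k$, a measure $\nu_k\in\M(F_k)$ equivalent to $\mu$, and a closed ball $\mathcal B_k$ of positive radius about $F_k$. By Lemma \ref{squeeze}, there is $v\in C(X)$ such that $F_{k+1}:=F_k+\partial v$ lies in the interior of $\mathcal B_k$, and such that
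\[
\diam\M(F_{k+1})<2^{-k},\qquad\|\nu_{k+1}-\nu_k\|<2^{-k},
\]
where $\nu_{k+1}:=\nu_k^v$. By (C1), there is a closed ball $\mathcal B_{k+1}\subset\mathcal B_k$ about $F_{k+1}$, of radius in $(0,2^{-k})$, on which $\diam\M(\cdot)<2^{-k}$.

Let $F:=\lim F_k$ and $\nu:=\lim\nu_k$. Then $\nu\in\M(F)$ and $\nu\ll\mu$, so $\nu\sim\mu$ by ergodicity. Since $F$ lies in every $\mathcal B_k$, we have $\M(F)=\{\nu\}$.
\end{proof}

\section{Two extensions}

The potentials of Section 3 are real valued limits, while $\chi^{(n)}$ is determined by a vector of letter counts. To pass from one to the other, we enlarge the subshift twice, without changing the measurable system. Both enlargements use the following standard observation.

\begin{lmma}\label{itinerary}
Let $S$ be a minimal homeomorphism of a compact metric space $Y$. Let $f$ be a map from $Y$ to a finite set that is locally constant on a dense open set $O$. Put $Y_0:=\bigcap_nS^nO$ and $\iota(y):=(f(S^ny))_{n\in\bbz}$. Then the closure of $\iota(Y_0)$ is a minimal subshift.
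\end{lmma}
\begin{proof}
The set $Y_0$ is invariant, and it is non-empty by Baire's theorem. A word that occurs in $\iota(y)$, $y\in Y_0$, occurs at the same place in $\iota(y')$ for all $y'$ in a neighbourhood of $y$. All orbits visit this neighbourhood with uniformly bounded gaps. So the word occurs with uniformly bounded gaps in all points of $\iota(Y_0)$, and hence in all points of the closure.
\end{proof}

The next lemma is the reason why only the \emph{closure} $L$ of the group generated by the $a_i-a_j$ appears in Theorem \ref{main}.

\begin{lmma}\label{torus}
Let $X$ be a minimal subshift with a non-atomic quasi-invariant probability measure $\mu$. Let $W$ be a finite dimensional normed space, $\Lambda$ a compact metrizable abelian group, and $\eta:W\to\Lambda$ a continuous homomorphism with dense range. Let $c:X\to\Lambda$ be continuous, and let $\epsilon>0$. There are a continuous $K:X\to W$ with $\|K\|\leq\epsilon$ and a Borel map $z:X\to\Lambda$ such that $c+\eta\circ K=\partial z$ almost everywhere.
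\end{lmma}
\begin{proof}
Write $|\cdot|$ for the distance to $0$ in an invariant metric on $\Lambda$. For $k\geq1$, choose an integer $N_k\geq1$ such that every point of $\Lambda$ is at distance less than $2^{-k}$ from some $\eta(w)$ with $\|w\|\leq2^{-k}\epsilon N_k$. Choose decreasing clopen neighbourhoods $B_k$ of a point, so small that the return times to $B_k$ are at least $N_k$ and the set $C_k:=\bigcup_{i=1}^{N_k}\tau^{-i}B_k$ has measure less than $2^{-k}$.

A \emph{$k$-block} is an orbit segment that starts in $B_k$ and stops just before the next visit to $B_k$. By minimality, the $k$-blocks have bounded length. The set $C_k$ consists of the last $N_k$ places of each $k$-block, and each $(k+1)$-block is a union of $k$-blocks.

Let $c_0:=c$. We construct locally constant maps $K_k:X\to W$, vanishing outside $C_k$ and with $\|K_k\|\leq2^{-k}\epsilon$, such that $c_k:=c_{k-1}+\eta\circ K_k$ satisfies
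\begin{equation}\label{blocks}
|c_k^{(n)}(x)|<2^{-k}
\end{equation}
whenever $x\in B_{k+1}$ and $\tau^nx$ is a point of $B_k$ in the $(k+1)$-block of $x$.

For a fixed $x\in B_{k+1}$, go through the $k$-blocks of its $(k+1)$-block from left to right. On the last $N_k$ places of each, let $K_k$ equal $w/N_k$. Here $w$, with $\|w\|\leq2^{-k}\epsilon N_k$, is chosen to bring the sum of $c_k$, from $x$ to the end of this $k$-block, to a distance less than $2^{-k}$ from $0$. The inequalities are strict and finite in number. So the same values work on a clopen neighbourhood of $x$ in $B_{k+1}$ on which the pattern of blocks is constant. A finite clopen partition of $B_{k+1}$ now defines $K_k$.

Define $z_k(\tau^nx):=c_k^{(n)}(x)$ for $x\in B_{k+1}$ and $\tau^nx$ in the $(k+1)$-block of $x$. Let $y\notin C_{k+1}$. Then $\partial z_k(y)=c_k(y)$. Let $y'$ be the first point of the $(k+1)$-block that contains $y$. As $K_{k+1}$ vanishes from $y'$ to $y$, we have $z_{k+1}(y)=z_{k+1}(y')+z_k(y)$. By \eqref{blocks}, $|z_{k+1}(y)-z_k(y)|<2^{-k-1}$. The Borel--Cantelli lemma shows that $z_k$ converges almost everywhere to a map $z$ with $\partial z=c+\eta\circ\sum_kK_k$.
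\end{proof}

Let $e_0,\dots,e_{d-1}$ be the standard basis of $\bbr^d$, and set
\[
\bbe:=\Big\{v\in\bbr^d:\sum_iv_i=0\Big\},\qquad\Gamma:=\bbe\cap\bbz^d.
\]
Then $e_0+\Gamma$ is the set of integer vectors with coordinate sum $1$, and $L$ is the closure of $\langle a,\Gamma\rangle$.

\begin{ppsn}\label{integer}
Let $(X,\mu,\tau)$ be a system that satisfies (a), with $X$ a minimal subshift, and let $\epsilon>0$. There are a minimal subshift $Y$, a factor map $q:Y\to X$, a continuous $G:Y\to e_0+\Gamma$ and a measure $\nu\in\M(\langle a,G\rangle)$ such that
\begin{enumerate}
\item[(1)] $q$ is an isomorphism from $(Y,\nu,\tau)$ to $(X,\mu,\tau)$,
\item[(2)] $\langle a,G\rangle$ is balanced, and
\item[(3)] $\limsup_n\|G^{(n)}/n-p\|\leq\epsilon$.
\end{enumerate}
\end{ppsn}
\begin{proof}
Condition (a) depends only on the measure class. By Proposition \ref{continuous}, we may assume $\mu\in\M(F)$ with $F$ balanced. Let $W:=\{w\in\bbe:\langle a,w\rangle=0\}$, and choose $v\in\bbe$ with $\langle a,v\rangle=1$.

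The functional $\langle a,\cdot\rangle$ induces a homomorphism $\alpha:\bbe/\Gamma\to\bbr/L$. The preimage of $\langle a,\Gamma\rangle$ in $\bbe$ is $W+\Gamma$, so the image of $W$ is dense in $\Lambda:=\ker\alpha$. Also, $\alpha$ has a continuous homomorphic section $s$. This is trivial if $L=\bbr$. If $L=\ell\bbz$ with $\ell>0$, take $\gamma\in\Gamma$ with $\langle a,\gamma\rangle=\ell$, and put $s(t):=t\gamma/\ell$.

Let $c:X\to\bbe/\Gamma$ be the class of $p+Fv-e_0$. Then $\alpha\circ c=F-a_0$ modulo $L$, which is a measurable coboundary by (a). Hence so is $s\circ\alpha\circ c$. Apply Lemma \ref{torus} to the $\Lambda$-valued function $c-s\circ\alpha\circ c$. We obtain a continuous $K:X\to W$ with $\|K\|\leq\epsilon$ and a Borel map $z:X\to\bbe/\Gamma$ such that $G_0:=p+Fv+K$ satisfies
\[
\langle a,G_0\rangle=F,\qquad G_0-e_0\equiv\partial z\pmod\Gamma\quad\text{almost everywhere}.
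\]

Consider the homeomorphism $S(x,t):=(\tau x,t+G_0(x)-e_0)$ of $X\times\bbe/\Gamma$. A minimal subset projects onto $X$, and $S$ commutes with translations of the second coordinate. Hence every point lies in a minimal subset. Let $\widehat\mu$ be the image of $\mu$ under $x\mapsto(x,z(x))$. It is ergodic and $e^F$-conformal for $S$. By ergodicity, its support $\widehat X$ is an orbit closure. So $\widehat X$ is minimal.

Take a half-open fundamental parallelepiped for $\Gamma$ in $\bbe$. By Fubini's theorem, we can translate it so that the image of its boundary in $\bbe/\Gamma$ is null for the law of $z$. Let $\zeta(x,t)$ be the representative of $t$ in this parallelepiped, and put
\[
G_1:=G_0-\zeta\circ S+\zeta\quad\text{on }\widehat X.
\]
The map $G_1$ is bounded and takes values in $e_0+\Gamma$, so it takes finitely many values. It is continuous, hence locally constant, on an open subset of $\widehat X$ of full measure. This subset is dense, because $\widehat X$ is the support of $\widehat\mu$.

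Apply Lemma \ref{itinerary} to $(x,t)\mapsto(x_0,G_1(x,t))$, and let $Y$ be the resulting minimal subshift. Its points are pairs of sequences. Let $q(y)$ be the first sequence of $y$, and let $G(y)$ be the zeroth entry of the second. Let $\nu$ be the image under $\iota$ of $e^{-\langle a,\zeta\rangle}\widehat\mu$, normalised. Since $\langle a,G_1\rangle=F-\partial\langle a,\zeta\rangle$, we have $\nu\in\M(\langle a,G\rangle)$. Since $q(\iota(x,z(x)))=x$, (1) holds. Finally, the functions
\[
\langle a,G_1^{(n)}\rangle-F^{(n)}\qquad\text{and}\qquad G_1^{(n)}-np-F^{(n)}v-K^{(n)}
\]
are bounded uniformly in $n$. As $G^{(n)}$ is continuous and $G^{(n)}\circ\iota=G_1^{(n)}$, (2) and (3) follow.
\end{proof}

We now arrange uniqueness without destroying integrality. The perturbations can no longer be small in norm, so they will have small support instead. For the rest of this section, $Y$ is a minimal subshift, $F\in C(Y)$ is balanced, $\nu\in\M(F)$ is ergodic and non-atomic, and $\ell>0$.

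\begin{lmma}\label{rounding}
Let $U\subset Y$ be non-empty and clopen. There are continuous functions $u_n:Y\to\ell\bbz$ with $|\partial u_n|\leq\ell1_U$ that satisfy (ii) and (iii) of Lemma \ref{squeeze}, and hence \eqref{consequence}.
\end{lmma}
\begin{proof}
Choose decreasing non-empty clopen sets $U_n\subset U$ with $\nu(U_n)\to0$. Let $t_n(y):=\min\{j\geq0:\tau^jy\in U_n\}$, and let $R_n:=1+\max t_n$. Take $(v_n)$ from Lemma \ref{squeeze}. We pass to a subsequence and make changes that tend to $0$ uniformly, so that $v_n$ is locally constant and $R_n\|\partial v_n\|<\ell/4$. Put
\[
w_n(y):=v_n(\tau^{t_n(y)}y),\qquad u_n:=\ell\lfloor w_n/\ell+1/2\rfloor .
\]
These functions are locally constant, with $|w_n-v_n|<\ell/4$ and $|\partial w_n|\leq(\ell/4)1_{U_n}$. It follows that $|\partial u_n|\leq\ell1_{U_n}$, that $|u_n-v_n|\leq\ell$, and that $u_n=0$ wherever $|v_n|<\ell/4$. Hence $|e^{u_n}-1|\leq C|e^{v_n}-1|$ for a constant $C$ depending only on $\ell$. This gives (ii).

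Let $m_n\in\M(F)$, and let $m$ be a limit point of the measures $m_n^{u_n}$. We have $m_n^{u_n}\leq e^{2\ell}m_n^{v_n}$ and $m_n^{v_n}\to\nu$. Therefore $m\leq e^{2\ell}\nu$. Also, $\limsup_nm_n^{u_n}(U_n)\leq e^{2\ell}\nu(U_k)$ for every $k$, so $m_n^{u_n}(U_n)\to0$. We can thus pass to the limit in
\[
m_n^{u_n}(\phi)=m_n^{u_n}(e^{F+\partial u_n}\phi\circ\tau),\qquad\phi\in C(Y),
\]
and conclude that $m\in\M(F)$. By (C3), $m=\nu$. This gives (iii).
\end{proof}

\begin{ppsn}\label{unique}
There are a minimal subshift $Z$, a factor map $q:Z\to Y$ and a balanced function $D:Z\to\{-1,0,1\}$ such that $\M(F\circ q+\ell D)$ consists of a single measure $m$, and $q$ is an isomorphism from $(Z,m,\tau)$ to $(Y,\nu,\tau)$.
\end{ppsn}
\begin{proof}
Since $\nu$ is conservative, there is a point $y_*$ with $\sum_{n\geq0}e^{F^{(n)}(y_*)}=\infty$. The series still diverges if $F$ is replaced by $J=F+\partial u$, $u\in C(Y)$. For such a $J$ and a clopen neighbourhood $V$ of $y_*$, let $\mathcal N(J,V)$ be the compact set of probability measures $m$ on $Y$ with
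\[
e^{J-\ell1_V}m\leq m\circ\tau\leq e^{J+\ell1_V}m.
\]
Suppose that $m\in\mathcal N(J,V)$ for all $V$. Then these inequalities hold with $\{y_*\}$ in place of $V$. As $y_*$ is not periodic, $m\{\tau^ny_*\}\geq e^{J^{(n)}(y_*)-\ell}m\{y_*\}$ for all $n\geq0$. This forces $m\{y_*\}=0$, and so $m\in\M(J)$. By compactness,
\begin{equation}\label{stable}
\diam\mathcal N(J,V)\to\diam\M(J)\quad\text{as $V$ shrinks to $y_*$}.
\end{equation}

Let $F_0:=F$, $\nu_0:=\nu$ and $V_0:=Y$. Given $F_k$, $\nu_k$ and $V_k$, choose a non-empty clopen set $U_k\subset V_k\setminus\{y_*\}$. By Lemma \ref{rounding}, there is a continuous $u_k:Y\to\ell\bbz$ with $|\partial u_k|\leq\ell1_{U_k}$ such that $F_{k+1}:=F_k+\partial u_k$ and $\nu_{k+1}:=\nu_k^{u_k}$ satisfy
\[
\|\nu_{k+1}-\nu_k\|<2^{-k},\qquad\diam\M(F_{k+1})<2^{-k}.
\]
By \eqref{stable}, there is a clopen neighbourhood $V_{k+1}\subset V_k\setminus U_k$ of $y_*$, of diameter less than $2^{-k}$, with
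\begin{equation}\label{small}
\diam\mathcal N(F_{k+1},V_{k+1})<2^{-k}.
\end{equation}

The sets $U_k$ are disjoint and accumulate only at $y_*$. So $D_0:=\ell^{-1}\sum_k\partial u_k$ takes values in $\{-1,0,1\}$ and is locally constant on $Y\setminus\{y_*\}$. The function $F_\infty:=F+\ell D_0$ is the bounded pointwise limit of the $F_k$, and $|F_\infty-F_k|\leq\ell1_{V_k}$. The norm limit $\nu_\infty$ of the $\nu_k$ satisfies $\nu_\infty\circ\tau=e^{F_\infty}\nu_\infty$. Hence it is equivalent to $\nu$, and it belongs to every $\mathcal N(F_k,V_k)$.

Apply Lemma \ref{itinerary} to $y\mapsto(y_0,D_0(y))$, with $O=Y\setminus\{y_*\}$. Let $Z$ be the resulting minimal subshift. Let $q(z)$ be the first sequence of $z\in Z$, let $D(z)$ be the zeroth entry of the second, and put $F_Z:=F\circ q+\ell D$. The inequality
\begin{equation}\label{compare}
|F_Z-F_k\circ q|\leq\ell\,1_{V_k}\circ q
\end{equation}
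holds on the dense set $\iota(Y_0)$. Both sides are continuous, so it holds on $Z$. For each $k$, the sums $(F_k-F)^{(n)}$ are uniformly bounded, and the least return time to $V_k$ tends to infinity with $k$. Thus \eqref{compare} shows that $D$ is balanced. It also shows that $D=D_0\circ q$ outside $q^{-1}(y_*)$. So $q^{-1}(y)=\{\iota(y)\}$ for every $y$ in $Y_0$, the complement of the orbit of $y_*$.

The measure $\iota_*\nu_\infty$ belongs to $\M(F_Z)$. If $m$ is any element of $\M(F_Z)$, then \eqref{compare} gives $q_*m\in\mathcal N(F_k,V_k)$ for all $k$. By \eqref{small}, $q_*m=\nu_\infty$. Since $\nu_\infty(Y_0)=1$, we conclude that $m=\iota_*\nu_\infty$.
\end{proof}

\section{A coding}

The last ingredient is a marker argument, as in Krieger's embedding theorem (\cite{Kr82}), that also controls the number of times each letter is used. Embeddings that preserve weights were studied for Markov chains by Marcus and Tuncel (\cite{MT}).

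\begin{lmma}\label{coding}
Let $X$ be a subshift with $h_{\mathrm{top}}(X)<h(a)$. There is $\epsilon>0$ with the following property. Let $Z$ be an infinite minimal subshift, let $q:Z\to X$ be a factor map, and let $G:Z\to e_0+\Gamma$ be continuous with $\limsup_n\|G^{(n)}/n-p\|\leq\epsilon$. Then there are a continuous equivariant map $\pi:Z\to\Omega$ and a function $u\in C(Z)$ such that
\begin{enumerate}
\item[(1)] $\chi\circ\pi=\langle a,G\rangle+\partial u$, and
\item[(2)] $\pi(z)=\pi(z')$ implies $q(z)=q(z')$.
\end{enumerate}
\end{lmma}
\begin{proof}
Fix $h$ with $h_{\mathrm{top}}(X)<h<H(p)$. Choose $\epsilon>0$ such that $3\epsilon<\min_ip_i$ and $H(p')\geq h$ for all probability vectors $p'$ within $3\epsilon$ of $p$.

The \emph{count} of a word $w_0\cdots w_{n-1}$ is the vector $\sum_je_{w_j}$. Given $k$, call a word of length $n>k$ \emph{marked} if it has the letter $0$ at the places $0,\dots,k-1$, and the letter $1$ at the positive multiples of $k$ and at the place $n-1$. The number $n'$ of remaining places is at least $n-n/k-k-1$.

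Choose first $k$ and then $N$ so large that the following two statements hold for all $n\geq N$. First, the number of words of length $n$ in $X$ is at most $(n+1)^{-d}e^{hn'}$. Secondly, if $b\in\bbz^d$ has coordinate sum $n$ and $|b/n-p|\leq2\epsilon$, then the vector $b'$ obtained from $b$ by subtracting the prescribed letters satisfies $|b'/n'-p|\leq3\epsilon$.

For such a $b$, the number of marked words with count $b$ is
\[
\frac{n'!}{b'_0!\cdots b'_{d-1}!}\geq(n'+1)^{-d}e^{n'H(b'/n')}\geq(n+1)^{-d}e^{hn'}.
\]
So we can fix an injection $\Psi_b$ from the words of length $n$ in $X$ to the marked words with count $b$.

Choose a non-empty clopen set $B\subset Z$ so small that each of its return times $n$ satisfies $n\geq N$ and $\|G^{(n)}/n-p\|\leq2\epsilon$. The visits to $B$ cut every orbit into blocks of bounded length. For $z\in B$ with return time $n$, set
\[
\pi(z)_{[0,n)}:=\Psi_b\big(q(z)_{[0,n)}\big),\qquad b:=G^{(n)}(z).
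\]
This rule defines a continuous equivariant map $\pi:Z\to\Omega$. The sum of $\chi\circ\pi-\langle a,G\rangle$ over each block is zero. Its partial sums from the beginning of the block give a continuous $u$ for which (1) holds.

The word $0^k$ occurs in $\pi(z)$ exactly at the beginnings of the blocks. So $\pi(z)$ determines the blocks and their counts $b$. Inverting the maps $\Psi_b$, we recover $q(z)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{necessity}, only $(3)\Rightarrow(2)$ remains. By Proposition \ref{model}, we may assume that $X$ is a minimal subshift with $h_{\mathrm{top}}(X)<h(a)$. Take $\epsilon$ from Lemma \ref{coding}, and then take $q_1:Y\to X$, $G$ and $\nu$ from Proposition \ref{integer}.

Choose $\gamma\in\Gamma$ with $\ell:=\langle a,\gamma\rangle>0$. Apply Proposition \ref{unique} with $F=\langle a,G\rangle$ to get $q_2:Z\to Y$, $D$ and $m$. Put
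\[
G_Z:=G\circ q_2+D\gamma,\qquad q:=q_1\circ q_2.
\]
Then $G_Z$ takes values in $e_0+\Gamma$, we have $\M(\langle a,G_Z\rangle)=\{m\}$, and $q$ is an isomorphism from $(Z,m,\tau)$ to $(X,\mu,\tau)$. Since $D$ is balanced, $\limsup_n\|G_Z^{(n)}/n-p\|\leq\epsilon$. Let $\pi$ and $u$ be given by Lemma \ref{coding} for $q$ and $G_Z$. By (C2), $\M(\chi\circ\pi)=\{m^u\}$.

The subshift $\Omega':=\pi(Z)$ is minimal, and $\pi_*m^u$ is $e^\chi$-conformal. The map $q$ is injective on a set of full measure, and hence so is $\pi$. Therefore $(\Omega',\pi_*m^u,\tau)$ is isomorphic to $(X,\mu,\tau)$.

Finally, let $m'$ be any $e^\chi$-conformal measure on $\Omega'$. The probability measures $\rho$ on $Z$ with $\pi_*\rho=m'$ form a non-empty compact convex set. The continuous affine map $\rho\mapsto e^{-\chi\circ\pi}(\rho\circ\tau)$ preserves this set, because $e^{-\chi}(m'\circ\tau)=m'$. By the Markov--Kakutani theorem, it has a fixed point. A fixed point lies in $\M(\chi\circ\pi)$, so it equals $m^u$. Hence $m'=\pi_*m^u$.
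\end{proof}

\section{Type $II$ and type $III$ examples on two symbols}

Let $\beta\neq0$ be arbitrary again, and let $a=(1,-\theta)$ with $\theta>0$, as in \cite{ASS} and \cite{Su}. Here $L=(1+\theta)\bbz$, so (a) is a real restriction even when $\theta$ is irrational. In type $II$, it is a spectral condition.

\begin{crlre}
An invertible ergodic transformation that preserves a non-atomic $\sigma$-finite measure on a standard space is isomorphic to $(\Omega,m,\tau)$, for an $e^{-\beta\chi}$-conformal measure $m$, if and only if
\begin{enumerate}
\item[(1)] $e^{2\pi i/(1+\theta)}$ is an $L^\infty$-eigenvalue, and
\item[(2)] the measure is infinite, or its normalisation has entropy less than $\log(1+\theta)-\frac{\theta}{1+\theta}\log\theta$.
\end{enumerate}
\end{crlre}
\begin{proof}
Since $r_\mu$ is a coboundary, (a) says that $\partial f\in-\beta(1+(1+\theta)\bbz)$ for some measurable $f$. Equivalently, $\exp\big(-2\pi if/(\beta(1+\theta))\big)$ is an eigenfunction with the stated eigenvalue. Every unimodular measurable function can be written in this form. The number in (2) is $h(a)$, as $p=(\theta,1)/(1+\theta)$.
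\end{proof}

Most of the restriction disappears when only the factor is retained. In particular, the types asked for in \cite{Su} already occur for unique $\beta$-KMS states on simple quotients. We write $\mathrm T(\mathcal R)$ for Connes' group of times at which the modular automorphisms of a factor $\mathcal R$ are inner.

\begin{crlre}
Let $\mathcal R$ be an injective factor with separable predual, of type $II_\infty$ or $III$. If $\theta$ is rational, with denominator $N$ in lowest terms, assume that $2\pi N/\beta\in\mathrm T(\mathcal R)$. Then there is a minimal subshift $\Omega'\subset\{0,1\}^{\bbz}$ such that $C(\Omega')\rtimes\bbz$ has a unique $\beta$-KMS state, and this state generates $\mathcal R$.
\end{crlre}
\begin{proof}
By \cite{Co76}, \cite{Ha} and \cite{Kr76}, $\mathcal R\cong L^\infty(X,\mu)\rtimes_T\bbz$ for a system with no equivalent invariant probability measure. Moreover, $t\in\mathrm T(\mathcal R)$ if and only if $e^{itr_\mu}$ is a circle valued coboundary (\cite{Co73}). For the vector $a':=(1,-\theta,1-\theta)$, the coset $a'_0+L$ is $\bbr$ if $\theta$ is irrational, and $\frac1N\bbz$ otherwise. So Theorem \ref{main} applies to $a'$, and we may assume that $X=\{0,1,2\}^{\bbz}$ and $r_\mu(x)=-\beta a'_{x_0}$.

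Add to $X$ a copy of $\{x_0=2\}$, carrying the measure $e^{-\beta}\mu$. Let each $x$ with $x_0=2$ move first to its copy and then to $Tx$. The logarithm of the Radon--Nikodym derivative of the new system takes only the values $-\beta$ and $\beta\theta$. Its factor has $\mathcal R$ as a corner, and so it is isomorphic to $\mathcal R$, as $\mathcal R$ is properly infinite. Thus the new system satisfies (a) and (b) for $a=(1,-\theta)$, and Theorem \ref{main} applies once more.
\end{proof}

The assumption for rational $\theta$ is necessary, since in that case $\sigma_{2\pi N}$ is the identity. It is satisfied by the injective type $III_0$ factors whose flow of weights has $2\pi N/\beta$ as an eigenfrequency.

\end{document}
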